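# A Direct Proof of the Quantum Boson-Fermion Correspondence for $U_q(\hat{\mathfrak{gl}}(n))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Ding's theorem that the quantum affine Clifford algebra is isomorphic to the algebra generated by the level one intertwiners of $U_q(\hat{\mathfrak{gl}}(n))$. We also prove the accompanying spinor formula for the universal Casimir operator. No q-KZ equation, character formula or irreducibility theorem for tensor products is used.

## I. Introduction

The level one representations of $\hat{\mathfrak{gl}}(n)$ can be built from bosons or from fermions, and the two constructions agree [F]. For the quantum groups of Drinfeld and Jimbo, the bosonic construction is due to Frenkel and Jing [FJ]. Hayashi [H] found fermionic formulas for the Chevalley generators.

Ding [Di1] proposed that the quantum fermions are the intertwiners between level one modules. His Theorem 4.1 writes the universal Casimir operator as a product of two intertwiners. His Theorem 4.2 says that the intertwiners, multiplied by a Heisenberg vertex operator, generate the quantum Clifford algebra. As he explains in [Di2], the content of this statement is that they give a faithful representation. His arguments rest on three things:

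- the solutions of the q-KZ equation found by Date and Okado [DO];
- the irreducibility of $V\otimes V(\Lambda_i)$;
- a comparison of characters, based on Lusztig's deformation theorem [L].

Koyama [Ko] derived commutation relations for such intertwiners by bosonization. Stern [St] and Kashiwara, Miwa and Stern [KMS] built the Fock space from $q$-wedges, and identified it with the bosonic space by characters. Bershtein and Gonin [BG] studied the dual operators on that space.

Our proof rests on two observations. First, the commutation relations can be proved without knowing the scalar factors of the correlation functions, and the relations then determine these factors. Second, for one choice of the Heisenberg field, the fermionic modes split off one at a time, as in the ordinary Clifford algebra. Every smooth module is then a sum of copies of one irreducible module, so every nonzero one is faithful. The other choices follow by a linear change of the bosonic variables.

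Apart from the standard R-matrices of the vector representation, we quote only what is needed to state the theorems: the existence of the intertwiners and the form of the universal R-matrix.

Section 1 derives the commutation relations, and Section 2 proves the spinor formula. Section 3 describes the modules of the quantum Clifford algebra. Section 4 proves the correspondence.

## 1. Intertwiners and Their Correlation Functions

As in [Di1], $n>2$ and $0<|q|<1$. Put $p=q^{2n}$, $(x;p)_\infty=\prod_{j\ge0}(1-xp^j)$ and $\delta(x)=\sum_{k\in\mathbb Z}x^k$. Congruences are modulo $n$, and $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Let $U=U_q(\hat{\mathfrak{sl}}(n))$, with generators $E_i,F_i,K_i^{\pm1}$ $(i\in\mathbb Z/n)$ and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .$$

The evaluation module $V_z$ and its right dual ${}^*V_z$ have bases $v_m$ and $v^*_m$ $(m\in\mathbb Z)$, with $zv_m=v_{m-n}$ and $zv_m^*=v^*_{m+n}$. For $m\equiv i$,
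$$E_iv_m=v_{m-1},\quad F_iv_{m-1}=v_m,\quad E_iv^*_{m-1}=-q\,v^*_m,\quad F_iv^*_m=-q^{-1}v^*_{m-1},$$
and $E_i,F_i$ kill the other basis vectors. The weight of $v_m$ is $\Lambda_{m+1}-\Lambda_m$, and $v_m^*$ has the opposite weight. We allow formal sums of basis vectors in tensor products.

The vector $\mathbf 1=\sum_{a=0}^{n-1}v_a^*\otimes v_a$ in ${}^*V_w\otimes V_z$ is invariant when $w=z$. The formal sum $\delta(w/z)\mathbf 1=\sum_{m\in\mathbb Z}v_m^*\otimes v_m$ is invariant.

For $l\in\mathbb Z$, let $W_l$ be a copy of the irreducible module of highest weight $\Lambda_{l\bmod n}$, with highest weight vector $|l\rangle$. Grade $W=\bigoplus_l W_l$ by $\deg|l\rangle=l^2/2$ and $\deg F_i=1$. By [FR], [DJO], there are intertwiners
$$\Phi(z)=\sum_m v_m\otimes\Phi[m]:W_{l+1}\to V_z\hat\otimes W_l,\qquad \Phi^*(z)=\sum_m v^*_m\otimes\Phi^*[m]:W_l\to{}^*V_z\hat\otimes W_{l+1},$$
where $\Phi[m]$ has degree $-m-\frac12$, $\Phi^*[m]$ has degree $m+\frac12$, and
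$$\Phi[l]\,|l+1\rangle=|l\rangle,\qquad \Phi^*[l]\,|l\rangle=|l+1\rangle .$$

We also write $\Phi(z)=\sum_{a=0}^{n-1}v_a\otimes\Phi_a(z)$ and $\Phi^*(z)=\sum_{a=0}^{n-1}v^*_a\otimes\Phi^*_a(z)$. In a product, the operator that acts first takes the first tensor factor. For example, $\Phi(z)\Phi(w)=\sum v_k\otimes v_m\otimes\Phi[m]\Phi[k]$, with $v_k\in V_w$ and $v_m\in V_z$.

Let $X$ be any $U$-module. An intertwiner $T:W_j\to X\hat\otimes W_l$ is given by its matrix coefficients $\langle\eta|T|\xi\rangle\in X$, where $\xi\in W_j$ and $\eta$ lies in the graded dual of $W_l$. We call $\langle T\rangle=\langle l|T|j\rangle$ its *vacuum coefficient*. The next statement is the easy half of the classification in [DJO].

**Proposition 1.1.** *All matrix coefficients of $T$ lie in $U\langle T\rangle$; in particular $\langle T\rangle$ determines $T$. The vector $\langle T\rangle$ has weight $\Lambda_j-\Lambda_l$ and is killed by $E_i$ for $i\not\equiv l$.*

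**Proof.** The statement about the weight is clear. The intertwining property gives
$$\langle\eta E_i|T|j\rangle=-K_i^{-1}E_i\langle\eta|T|j\rangle,\qquad \langle\eta|T|F_i\xi\rangle=F_i\langle\eta K_i^{-1}|T|\xi\rangle+\langle\eta F_i|T|\xi\rangle .$$
The $E_i$ generate the graded dual of $W_l$ from $\langle l|$, and the $F_i$ generate $W_j$ from $|j\rangle$. This proves the first claim. The last follows from $\langle l|E_i=0$ for $i\not\equiv l$. ∎

Thus $\Phi$ and $\Phi^*$ are unique, and they respect the symmetries of the Dynkin diagram. The rotation $i\mapsto i+1$ shifts all the indices $l,m$ by one. The reflection $i\mapsto-i$ is compatible with the involution $\sigma$ of $W$ sending $|l\rangle$ to $|{-l}\rangle$, and with the map $v_m\mapsto(-q)^{-m}v^*_{-m-1}$. Hence
$$\sigma\,\Phi[m]\,\sigma=(-q)^{m-l}\,\Phi^*[-m-1]\quad\text{on }W_{-l-1}.\tag{1.1}$$

**Proposition 1.2.** *There are power series $f,F$ with constant term $1$, independent of $l$, such that*
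$$\begin{aligned}
\langle l|\Phi(z)\Phi(w)|l+2\rangle&=f(w/z)\,(v_{l+1}\otimes v_l-q^{-1}v_l\otimes v_{l+1}),\\
\langle l|\Phi(z)\Phi^*(w)|l\rangle&=F(w/z)\sum_{m\ge l}v_m^*\otimes v_m,\\
\langle l|\Phi^*(w)\Phi(z)|l\rangle&=F(z/pw)\sum_{m<l}q^{2(m-l+1)}\,v_m\otimes v^*_m .
\end{aligned}\tag{1.2}$$

**Proof.** By degree and weight, the first vector is $f\,v_{l+1}\otimes v_l+g\,v_l\otimes v_{l+1}$, where $f,g$ are power series in $w/z$ and $f(0)=1$. It is killed by $E_{l+1}$, so $f+qg=0$.

By degree, the second vector is $\sum_{m\ge l}c_m\,v_m^*\otimes v_m$ with $c_l=1$. For $m\equiv i$, its image under $E_i$ contains $v_m^*\otimes v_{m-1}$ with coefficient $q(c_m-c_{m-1})$. So $c_m=c_{m-1}$ unless $m\equiv l$. Multiplication by $w/z$ replaces $m$ by $m+n$, so this is the second formula.

Rotation shows that $f$ and $F$ do not depend on $l$. Finally, (1.1) gives
$$\langle l|\Phi^*[m]\Phi[m]|l\rangle=q^{2(m-l+1)}\langle -l|\Phi[-m-1]\Phi^*[-m-1]|{-l}\rangle,$$
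which turns the second formula into the third. ∎

We need the R-matrices [J]
$$R:V_z\otimes V_w\to V_w\otimes V_z,\qquad R^*:V_z\otimes{}^*V_w\to{}^*V_w\otimes V_z .$$
They are linear over $\mathbb C[z^{\pm1},w^{\pm1}]$ and are expanded in powers of $y=z/w$:
$$\begin{aligned}
R(v_a\otimes v_a)&=\frac{1-q^2y}{y-q^2}\,v_a\otimes v_a,\\
R(v_a\otimes v_b)&=\frac{q(1-y)\,v_b\otimes v_a+(1-q^2)\,y^{[a<b]}\,v_a\otimes v_b}{y-q^2}\qquad(0<|a-b|<n),\\
R^*(v_m\otimes v_k^*)&=q^{-1}v_k^*\otimes v_m\qquad(m\not\equiv k),\\
R^*(v_m\otimes v_m^*)&=v_m^*\otimes v_m+(1-q^{-2})\sum_{k<m}v_k^*\otimes v_k .
\end{aligned}\tag{1.3}$$
Both commute with $U$, as one checks on the generators.

**Proposition 1.3.** *We have*
$$\frac{\Phi(z)\Phi(w)}{f(w/z)}=R\,\frac{\Phi(w)\Phi(z)}{f(z/w)},\tag{1.4}$$
$$\frac{\Phi(z)\Phi^*(w)}{F(w/z)}+R^*\,\frac{\Phi^*(w)\Phi(z)}{F(z/pw)}=\delta(w/z)\mathbf 1 .\tag{1.5}$$
*Relation (1.4) remains true when every $\Phi[m]$ is replaced by $\Phi^*[-m-1]$.*

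**Proof.** All terms are intertwiners, so it suffices to compare vacuum coefficients. The matrix $R$ fixes $v_{l+1}\otimes v_l-q^{-1}v_l\otimes v_{l+1}$, which gives (1.4). Summing a geometric progression gives
$$R^*\sum_{m<l}q^{2(m-l+1)}v_m\otimes v_m^*=\sum_{m<l}v_m^*\otimes v_m,$$
which gives (1.5).

For the last claim, conjugate (1.4) by $\sigma$. Each coefficient of (1.4) involves products $\Phi[m]\Phi[k]$ with $m+k$ fixed, so the powers of $-q$ from (1.1) cancel. ∎

Define the normal ordered product
$$N(z,w)=\frac{1-w/z}{F(w/z)}\,\Phi(z)\Phi^*(w)=\sum_{a,b=0}^{n-1}v_b^*\otimes v_a\otimes N_{ab}(z,w).$$
Its vacuum coefficient on $W_l$ is the finite sum $\sum_{m=l}^{l+n-1}v_m^*\otimes v_m$. By Proposition 1.1, all matrix coefficients of $N_{ab}$ are Laurent polynomials, so we may specialize $w/z$. At $w=z$ the vacuum coefficient is the invariant vector $\mathbf 1$. Hence
$$N_{ab}(z,z)=\delta_{ab}.\tag{1.6}$$

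We can now recover the formulas of [DO].

**Proposition 1.4.**
$$f(x)=\frac{(x;p)_\infty}{(q^{-2}x;p)_\infty},\qquad F(x)=\frac{(pq^{-2}x;p)_\infty}{(px;p)_\infty}.$$

**Proof.** Let $\zeta$ be a third variable, and put $y=z/\zeta$. The coefficient of $v_1\otimes v_0$ in (1.4) and the coefficient of $v_0^*\otimes v_1$ in (1.5) give
$$(y-q^2)\frac{\Phi_0(z)\Phi_1(\zeta)}{f(1/y)}=\frac{q(1-y)\Phi_1(\zeta)\Phi_0(z)+(1-q^2)\Phi_0(\zeta)\Phi_1(z)}{f(y)},$$
$$\frac{\Phi_1(\zeta)\Phi_0^*(w)}{F(w/\zeta)}=-q^{-1}\,\frac{\Phi_0^*(w)\Phi_1(\zeta)}{F(\zeta/pw)} .$$
Multiply the first identity on the right by $\dfrac{(1-w/z)\,\Phi_0^*(w)}{q\,F(w/z)F(w/\zeta)}$, and use the second on the left side:
$$\frac{(1-q^{-2}y)\,N_{00}(z,w)\Phi_1(\zeta)}{f(1/y)F(\zeta/pw)}=\frac{(1-y)\,\Phi_1(\zeta)N_{00}(z,w)+(q^{-1}-q)\,\Phi_0(\zeta)N_{10}(z,w)}{f(y)F(w/\zeta)} .$$
These operations are defined, because each triple product is multiplied only by power series in ratios (variable further right)/(variable further left).

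In a matrix coefficient of either side, each power of $\zeta$ carries a Laurent polynomial in $z,w$. So we may put $w=z$. By (1.6) and $\langle1|\Phi_1(\zeta)|2\rangle=1$,
$$\frac{1-q^{-2}y}{f(1/y)F(1/py)}=\frac{1-y}{f(y)F(y)} .$$
The left side is $-q^{-2}y$ plus lower powers of $y$. The right side is $1$ plus higher powers. So both equal $1-q^{-2}y$, that is,
$$f(x)F(x/p)=1,\qquad f(x)F(x)=\frac{1-x}{1-q^{-2}x}.\tag{1.7}$$
Thus $F(x)=F(px)(1-pq^{-2}x)/(1-px)$. Together with $F(0)=1$ this determines $F$, and then $f$. ∎

## 2. Universal Casimir Operator and Spinor Representation

Fix $q^{1/n}$. Let $C$ be the central element and $d$ the degree operator, with $[d,E_i]=\delta_{i0}E_i$. Drinfeld's universal R-matrix [D] conjugates $\Delta$ into $\Delta^{\rm op}$ and has the form
$$\mathfrak R\,q^{-C\otimes d-d\otimes C},\qquad \mathfrak R=\Big(1+\sum_{\beta>0}\Theta_\beta\Big)q^{-\tau},\qquad\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}.$$
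Here $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$, and $\tau$ is the canonical element of the Cartan subalgebra of $\mathfrak{sl}(n)$.

Let $\mathfrak L^+(z)$ and $\mathfrak L^-(z)$ be the images of $\mathfrak R^{-1}$ and $\mathfrak R_{21}$ on $V_z\otimes W$. The inverse universal Casimir operator of [Di1] is
$$\mathfrak L(z)=\mathfrak L^+(z/q)\,\mathfrak L^-(z)^{-1},\qquad \mathfrak L(z)(v_b\otimes\xi)=\sum_{a=0}^{n-1}v_a\otimes\mathfrak L_{ab}(z)\xi\quad(0\le b<n).$$
Its matrix coefficients are finite sums, since the right factor lowers degrees in $W$ and the left factor raises them.

Write $\Delta_z$ for the action of $U$ on $V_z\otimes W$. Since $C$ is $0$ on $V_z$ and $1$ on $W$,
$$\mathfrak L^+(z)\Delta_z^{\rm op}=\Delta_{z/q}\mathfrak L^+(z),\qquad \mathfrak L^-(z)^{-1}\Delta_z=\Delta^{\rm op}_{z/q}\mathfrak L^-(z)^{-1}.$$
Hence $\mathfrak L(z)\Delta_z=\Delta_{z/q^2}\mathfrak L(z)$.

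**Theorem 2.1.** *On $W_l$,*
$$\mathfrak L_{ab}(z)=q^{-2l/n}\,\frac{(q^2;p)_\infty}{(p;p)_\infty}\,\Phi_a(q^{-2}z)\,\Phi_b^*(z),\tag{2.1}$$
*and all matrix coefficients of the product converge absolutely.*

**Proof.** The matrix coefficients of $\Phi_a(z)\Phi_b^*(w)$ are Laurent polynomials times $F(x)/(1-x)$, where $x=w/z$. By Proposition 1.4 this series converges for $|x|<1$, and its value at $x=q^2$ is $(p;p)_\infty/(q^2;p)_\infty$. So the right side of (2.1) is $q^{-2l/n}N_{ab}(q^{-2}z,z)$.

Both $N(q^{-2}z,z)$ and $\xi\mapsto\sum_bv_b^*\otimes\mathfrak L(z)(v_b\otimes\xi)$ are intertwiners from $W_l$ to ${}^*V_z\otimes V_{z/q^2}\hat\otimes W_l$. Write $l=nr+j$ with $0\le j<n$. The vacuum coefficient of the first is
$$\sum_a q^{2r+2[a<j]}\,v_a^*\otimes v_a .$$
The $\Theta_\beta$ do not contribute to the vacuum coefficient of the second, and $\tau$ acts on $v_a\otimes|l\rangle$ by $[a<j]-j/n$. So that coefficient is
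$$\sum_a q^{2[a<j]-2j/n}\,v_a^*\otimes v_a .$$
The ratio is $q^{2l/n}$, and Proposition 1.1 finishes the proof. ∎

In [Di1], the operators $\Phi$ and $\Phi^*$ between $W_j$ and $W_{j+1}$ $(0\le j<n)$ carry the extra factors $z^{\mp(n-1-2j)/2n}$. With these factors, the constant in (2.1) becomes
$$c=q^{(1-n)/n}\,(q^2;p)_\infty/(p;p)_\infty$$
on every component. This is Theorem 4.1 of [Di1], with the constant evaluated. The shift is printed there as $q^2$. The direction in (2.1) is the one dictated by the coproduct, and it corresponds to the line $z_2=q^2z_1$ in Ding's discussion of convergence.

## 3. Representations of the Quantum Clifford Algebra

**Definition 3.1.** Let $G(x)=\exp\sum_{k>0}g_kx^k$. Take generators $\psi[m],\psi^*[m]$ $(m\in\mathbb Z)$, and put $\psi(z)=\sum v_m\otimes\psi[m]$ and $\psi^*(z)=\sum v^*_m\otimes\psi^*[m]$. The relations of the *quantum Clifford algebra* $Cl_G$ are
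$$\frac{G(w/z)}{f(w/z)}\,\psi(z)\psi(w)=\frac{G(z/w)}{f(z/w)}\,R\,\psi(w)\psi(z),\tag{3.1}$$
the same relation with every $\psi[m]$ replaced by $\psi^*[-m-1]$, and
$$\frac{\psi(z)\psi^*(w)}{F(w/z)G(w/z)}+R^*\,\frac{\psi^*(w)\psi(z)}{F(z/pw)G(z/w)}=\delta(w/z)\mathbf 1 .\tag{3.2}$$
A *smooth module* is a space on which these relations hold and each vector is killed by $\psi[m]$ and $\psi^*[-m]$ for all large $m$. The sums in the relations are then finite on each vector. The algebra $Cl_G$ is the free algebra on the generators, modulo the elements that vanish on all smooth modules.

This is Definition 4.1 of [Di1], with a precise meaning given to the infinite sums. We have merged the scalar part of Ding's R-matrices with his other scalar factors, and corrected misprints in indices and arguments so that the intertwiners satisfy the relations.

Ding also lists a relation for the residue at $z=w$, which corresponds to (1.6) and holds on the module $\bar V$ below. We never impose it, so our result applies with or without it.

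By Proposition 1.3, $W$ is a smooth $Cl_1$-module. Heisenberg vertex operators change $G$, as in [Di1]. Let $H=\mathbb C[t_1,t_2,\dots]$, and for $D(x)=\exp\sum d_kx^k$ put
$$\Gamma_D^\pm(z)=\exp\Big(\pm\sum t_kz^k\Big)\exp\Big(\mp\sum d_kz^{-k}\partial_{t_k}\Big).$$
For a smooth $Cl_G$-module $M$, let $M^D$ be $M\otimes H$ with the fields $\psi(z)\otimes\Gamma_D^-(z)$ and $\psi^*(z)\otimes\Gamma_D^+(z)$. This operation preserves inclusions and direct sums.

**Proposition 3.1.**

(a) *$M^D$ is a smooth $Cl_{GD}$-module.*

(b) *$M$ is a subquotient of $(M^D)^{1/D}$.*

(c) *If $\log(DD')=\sum(d_k+d'_k)x^k$ has all coefficients $d_k+d_k'$ nonzero, then $(M^D)^{D'}$ is a direct sum of copies of $M^{DD'}$.*

**Proof.** For signs $\epsilon,\epsilon'$ we have
$$\Gamma_D^\epsilon(z)\Gamma_D^{\epsilon'}(w)=D(w/z)^{-\epsilon\epsilon'}:\!\Gamma_D^\epsilon(z)\Gamma_D^{\epsilon'}(w)\!:\,.$$
The normal ordered product does not depend on the order of the factors, and its matrix coefficients are Laurent polynomials. For opposite signs it equals $1$ at $z=w$. Multiplying the relations on $M$ by it gives (a), and smoothness is clear.

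On $(M^D)^{D'}=M\otimes\mathbb C[t,t']$, the bosons enter only through
$$s_k=t_k+t'_k,\qquad \nabla_k=d_k\partial_{t_k}+d'_k\partial_{t'_k}.$$
If $d'_k=-d_k$, then the $\nabla_k$ kill $\mathbb C[s]$. So $M\otimes\mathbb C[s]$ is a submodule, and setting $s=0$ maps it onto $M$. This is (b).

If all $d_k+d'_k\ne0$, use the coordinates $s_k$ and $u_k=d'_kt_k-d_kt'_k$. Then $\nabla_k=(d_k+d'_k)\partial_{s_k}$, so the module is $M^{DD'}\otimes\mathbb C[u]$. This is (c). ∎

We now write the relations in modes. Put $a_m=\psi[m]$ and $b_m=\psi^*[m]$, and let $*$ denote scalars whose values do not matter. By (1.3),
$$R(v_m\otimes v_k)=\rho\,v_k\otimes v_m+\sum_{r>0}*\,v_{k+r}\otimes v_{m-r},\qquad R^*(v_m\otimes v^*_k)=\rho'\,v^*_k\otimes v_m+\sum_{r>0}*\,v^*_{k-r}\otimes v_{m-r}.$$
Here $(\rho,\rho')=(-q^{-2},1)$ if $m\equiv k$, and $(\rho,\rho')=(-q^{-1},q^{-1})$ otherwise. In particular $\rho\ne1$. For every $G$, the first two relations therefore read
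$$a_ma_k+\sum_{r>0}*\,a_{m-r}a_{k+r}=\rho\,a_ka_m+\sum_{r>0}*\,a_{k-r}a_{m+r},\tag{3.3}$$
$$b_mb_k+\sum_{r>0}*\,b_{m+r}b_{k-r}=\rho\,b_kb_m+\sum_{r>0}*\,b_{k+r}b_{m-r}.\tag{3.4}$$

Now choose $G=G_0:=1/F$. The first term of (3.2) loses its scalar factor, and (3.2) becomes
$$a_mb_k+\rho'\,b_ka_m+\sum_{r>0}*\,b_{k+r}a_{m+r}=\delta_{mk}.\tag{3.5}$$

**Proposition 3.2.** *Every smooth $Cl_{G_0}$-module is a direct sum of copies of one and the same irreducible module.*

**Proof.** Let $M$ be smooth, and let $M_l$ be the subspace killed by all $a_m$ with $m\ge l$. We use three facts.

(i) $b_kM_l\subset M_l$ for $k<l$, and $a_lb_l=1$ on $M_l$.

(ii) $a_lM_{l+1}\subset M_l$.

(iii) $a_lb_k+\rho'b_ka_l=\delta_{lk}$ on $M_{l+1}$.

Facts (i) and (iii) are immediate from (3.5). For (ii), apply (3.3) with $k=l$ and $m\ge l$ to $\xi\in M_{l+1}$. It gives $a_ma_l\xi=\rho\,a_la_m\xi$. This vanishes for $m>l$, and also for $m=l$ because $\rho\neq1$.

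Facts (ii) and (iii) imply a fourth.

(iv) If $j\le l$ and $\xi\in M_{l+1}$ is killed by all $b_k$ with $k<j$, then $a_l\xi\in M_l$ is killed by the same $b_k$.

A *vacuum of charge $l$* is a nonzero vector of $M_l$ killed by all $b_k$ with $k<l$. Given such a vector $\omega_l$, put $\omega_j=a_j\omega_{j+1}$ for $j<l$. By (iii) and (iv), each $\omega_j$ is a vacuum of charge $j$, and $b_j\omega_j=\omega_{j+1}$.

*Step 1: a nonzero smooth module contains a vacuum.* By smoothness there are $j\le l$ and a nonzero $\xi\in M_l$ killed by all $b_k$ with $k<j$. Suppose $l>j$. Either $\xi\in M_{l-1}$, or by (iv) we may replace $\xi$ by the nonzero vector $a_{l-1}\xi\in M_{l-1}$. In both cases $l$ drops by one. Continue until $l=j$.

*Step 2: the vacua generate $M$.* Let $M'$ be the submodule they generate, and suppose $M'\ne M$. By Step 1, $M/M'$ has a vacuum $\omega_c$ of some charge $c$. Choose a preimage $\xi\in M_l$ with $l\ge c$.

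If $l>c$, then by (i) and (ii) the vector $a_{l-1}b_{l-1}\xi$ is another preimage, and it lies in $M_{l-1}$. So we may assume $\xi\in M_c$. Choose $j\le c$ such that $b_k\xi=0$ for all $k<j$. The vector $a_ja_{j+1}\cdots a_{c-1}\xi$ maps to $\omega_j\ne0$, so it is not in $M'$. By (iv) it is a vacuum, which is a contradiction.

*Step 3: a vacuum generates an irreducible module.* Let $A_j$ be the span of all words in the $b_k$ applied to $\omega_j$. Then $A_j\subset A_{j-1}$. By (3.5) and induction on the length of a word, $A_j$ is stable under all $a_m$ with $m\ge j$. So $A=\bigcup_j A_j$ is the submodule generated by any one of the $\omega_j$.

We claim that $A_j$ is spanned by the vectors
$$\omega_I=b_{m_1}\cdots b_{m_s}\omega_j,\qquad I=\{m_1>\dots>m_s\ge j\},\quad s\geq 0.\tag{3.6}$$
Order the words of a given length lexicographically, reading the indices from the right. Among the words that do not kill $\omega_j$ there is no infinite decreasing sequence. Indeed, by smoothness the last index is bounded below; once it is fixed, the preceding one is bounded below; and so on. If $m\le k$, then (3.4) expresses $b_mb_k$ through products whose right index is less than $k$. So a word whose indices do not strictly decrease acts on $\omega_j$ as a finite combination of smaller words. The claim follows by induction.

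Now take a nontrivial combination $\sum c_I\omega_I$, and let $m$ be the largest index occurring in it. By (i), $a_m$ sends $\omega_I$ to $\omega_{I\setminus\{m\}}$ if $m\in I$, and kills the other terms. Repeating this, we reach a nonzero multiple of $\omega_j$. So the vectors (3.6) are linearly independent, and $A$ is irreducible.

Finally, take vacua $\omega,\omega'$ in two smooth modules. After lowering, we may assume that they have the same charge. Then $(\omega,\omega')$ is a vacuum in the direct sum. It generates an irreducible module, which maps onto the modules generated by $\omega$ and by $\omega'$. These two modules are therefore isomorphic. With Step 2, this proves the proposition. ∎

## 4. Quantum Boson-Fermion Correspondence

Let $\bar V=W^G=\bigoplus_lW_l\otimes H$, with the fields
$$\psi(z)=\Phi(z)\otimes\Gamma_G^-(z),\qquad\psi^*(z)=\Phi^*(z)\otimes\Gamma_G^+(z).\tag{4.1}$$
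This is the level one $U_q(\hat{\mathfrak{gl}}(n))$-module of [Di1]. The lattice operators $e^{\mp a}$ used there are accounted for by the index $l$.

**Theorem 4.1.** *Suppose that $g_k\ne0$ for all $k$. Then every smooth $Cl_G$-module is a subquotient of a direct sum of copies of $\bar V$. Consequently, $Cl_G$ is isomorphic to the algebra generated by the modes of the operators (4.1).*

**Proof.** Let $M$ be a smooth $Cl_G$-module, and put $D=G_0/G$. Both $M^D$ and $W^{G_0}$ are smooth $Cl_{G_0}$-modules, and $W^{G_0}\neq0$. By Proposition 3.2, $M^D$ embeds in a direct sum of copies of $W^{G_0}$.

Hence $(M^D)^{1/D}$ embeds in a direct sum of copies of $(W^{G_0})^{1/D}$. By Proposition 3.1(c), the latter module is a direct sum of copies of $W^G=\bar V$. By Proposition 3.1(b), $M$ is a subquotient of $(M^D)^{1/D}$. This proves the first assertion.

An element that vanishes on $\bar V$ thus vanishes on every smooth module, so it is zero in $Cl_G$. ∎

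The same argument applies to infinite sums that are finite on each vector of every smooth module. So the representation stays faithful when $Cl_G$ is completed by such sums.

Theorem 4.1 contains Theorem 4.2 of [Di1]. The Heisenberg field is chosen there to cancel the scalar factor of the universal R-matrix on $V\otimes V$. Up to a constant, this factor is [FR]
$$\frac{(q^2x;p)_\infty(pq^{-2}x;p)_\infty}{(x;p)_\infty(px;p)_\infty}=\exp\sum_{k>0}\frac{(1-q^{2k})(1-q^{(2n-2)k})}{k(1-p^k)}\,x^k .$$
No coefficient in the exponent vanishes. So every Heisenberg mode occurs in that field, which is our condition $g_k\ne0$.

The identification of the bosonic space with the fermionic Fock space also follows, again without a character formula.

**Corollary 4.1.** *For every $G$, the vectors*
$$\psi^*[m_1]\cdots\psi^*[m_s]\,(|j\rangle\otimes1),\qquad j\in\mathbb Z,\quad s\ge0,\quad m_1>\dots>m_s>j,$$
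*form a basis of $\bar V$.*

**Proof.** Put $\deg t_k=nk$. By degree, $\omega_j=|j\rangle\otimes1$ is a vacuum of charge $j$, and $b_j\omega_j=\omega_{j+1}$. Define $A_j$ and $A$ as in Step 3.

Changing $G$ multiplies $\psi^*(z_1)\cdots\psi^*(z_s)\omega_j$ by an invertible power series in the ratios $z_k/z_i$, $i<k$. So $A_j$ does not depend on $G$. The homogeneous vectors (3.6) span $A_j$ for every $G$, since that argument used only (3.4). They are independent for $G=G_0$. The graded pieces of $A_j$ are finite-dimensional, so these vectors form a basis of $A_j$ for every $G$. Taking the union over $j$, the vectors in the statement form a basis of $A$.

It remains to show that $A=\bar V$. Since $\psi^*$ is an intertwiner, $A_j$ is stable under all $E_i$ and $K_i$. It is stable under $F_i$ when $i\not\equiv j$, because then $F_i\omega_j=0$. As $A_j\subset A_{j-1}$, the union $A$ is a $U$-submodule. It is graded by $l$, so $A=\bigoplus W_l\otimes H_l$ with $1\in H_l\subset H$.

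Now take $G=1$. Then
$$\langle l+1|\,\psi^*(z)\,(|l\rangle\otimes h)=v_l^*\otimes\exp\Big(\sum t_kz^k\Big)h .$$
So the coefficients of the exponential map $H_l$ into $H_{l+1}$. These coefficients generate the algebra $H$, and $1$ lies in every $H_l$. Hence $H_l=H$ for all $l$. ∎

## Discussion

Ding expected the infinite products in his definition to cancel. For $G=G_0$ they do. By (1.7), the scalar factor in (3.1) is $(1-q^{-2}x)/(1-x)$. The two scalar factors in (3.2) are $1$ and $(1-y)/(1-q^{-2}y)$, where $y=z/w$. Our choice of $G_0$ was suggested by the factorization of the wedging operator in [KMS].

Several steps above use known ideas.

- Proving relations between intertwiners on highest weight vectors goes back to [FR] and [DFJMN], and is also the method of [Di1].
- The ordering of words in Step 3 is the normal ordering of $q$-wedges in [St] and [KMS]. It also underlies Ding's character count.
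- Proposition 3.2 is modelled on the classical uniqueness of the Fock representation of a Clifford algebra. Karel and Li [KL] prove the irreducibility of vacuum modules for Zamolodchikov-Faddeev algebras with constant exchange factors.
- Proposition 1.4 is in the spirit of the crossing argument of factorized scattering theory.

We have not found two of the steps in the literature. One is the derivation of $f$ and $F$ from (1.6) and the exchange relations. The other is the proof of faithfulness through Propositions 3.1 and 3.2. They replace, respectively, the q-KZ equation and the comparison of characters.
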